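# A short proof of the existence theorem for optimum mixed-level detecting arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi, Tang and Yin determined when an optimum mixed-level detecting array of strength $t$ with $t+1$ factors exists. We prove their theorem directly from the definition, by viewing interactions as the axis-parallel lines of a box. The proof uses no induction and no earlier results, and it gives an optimum array by a single formula. The same argument determines the minimum size for every value of the separation parameter.

## 1. The theorem and its background

Fix integers $1\le t<k$, $d\ge 0$ and $2\le v_1\le\dots\le v_k$, and put
$$B=\prod_{i=1}^{k}\{0,1,\dots,v_i-1\}.$$
An *array of type* $(v_1,\dots,v_k)$ is a finite list of points of $B$, called *rows*. Repeated rows are allowed. An *interaction* (of strength $t$) is a set of $t$ pairs $(i,a)$, with distinct columns $i$ and with $0\le a<v_i$. A point $x$ *covers* the interaction $T$ if $x_i=a$ for all $(i,a)\in T$.

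**Definition** (Colbourn and McClary [1]). An array is *$(d,t)$-detecting* if, for every interaction $T$ and every family $\mathcal T$ of at most $d$ other interactions, some row covers $T$ and no member of $\mathcal T$.

In [9] the family has exactly $d$ members. This is equivalent, because a smaller family can be enlarged without adding $T$. (The only exception is the degenerate case in which there are at most $d$ interactions altogether. There the "exactly $d$" condition says nothing, and that case is tacitly excluded.) Taking $\mathcal T=\varnothing$ shows that a detecting array is automatically a covering array, as [9] requires.

The main existence theorem of Shi, Tang and Yin is the following.

**Theorem 1** ([9, Theorem 5.7]). *A $(d,t)$-detecting array of type $(v_1,\dots,v_{t+1})$ exists if and only if $d<v_1$. In that case the least possible number of rows is*
$$(d+1)\,v_2v_3\cdots v_{t+1}.$$

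The statement in [9] writes $d-1$ for our $d$, and the size printed there lacks the leading factor. That omission is a misprint: the factor appears in their proof and is forced by their Theorem 3.2.

### The previous proof

For equal numbers of levels, optimum detecting arrays were studied by Tang and Yin [10] and by Shi, Tang and Yin [8]. For mixed levels, the only proof of Theorem 1 that I know is the one in [9]. It treats $t\ge2$ and has five stages.

1. It quotes optimum mixed covering arrays for $t=2$ from [6] and for $t=3$ from [2], as well as orthogonal arrays with $t+1$ columns.
2. It proves a lemma that adds symbols to a column. It then obtains covering arrays of every strength by induction on $t$, with an inner recursion over the columns (Lemmas 5.5 and 5.6).
3. It stacks $d+1$ copies of such an array, permuting the symbols of the first column, and checks that the result is "super-simple".
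4. It deduces the detecting property and optimality from Theorems 3.2, 3.9 and 3.12. These use the auxiliary notion of $d$-extendibility and Lemma 3.1, whose proof is omitted.
5. It quotes nonexistence for $d\ge v_1$ from [1].

### What is new

Section 2 replaces all five stages by one observation about lines and one explicit set. It proves existence, nonexistence and optimality for all $t\ge1$.

The remaining sections are not needed for Theorem 1. Section 3 extends the theorem to arbitrary separation, a result I have not found in the literature. Section 4 records brief proofs of the lower bound and the characterization that [9] gives for general $k$.

The ingredients are classical. Fixing the coordinate sum modulo $v$ is the standard construction of an orthogonal array with $t+1$ columns and $v$ levels [4], and its mixed-level version (our case $d=0$) may well be folklore. Allowing $d+1$ values of the sum corresponds to the stacking in [9]. The principle that large sets with small pairwise intersections cannot cover one another goes back to Kautz and Singleton [5].

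## 2. Proof of Theorem 1

Since $k=t+1$, an interaction fixes every coordinate but one, say the $i$th. The points covering it form a *line in direction $i$* of the box $B$, with $v_i$ points. Thus interactions are the same thing as axis-parallel lines.

Two distinct lines share at most one point, and every point lies on $t+1\ge2$ lines. So a subset of a line can be covered by at most $d$ other lines if and only if it has at most $d$ points. The definition therefore reads:

$$\text{an array is $(d,t)$-detecting}\iff\text{every line contains at least $d+1$ distinct rows.}\tag{$*$}$$

**Necessity.** The lines in direction 1 partition $B$ into $v_2\cdots v_{t+1}$ sets of $v_1$ points each. By $(*)$, a detecting array must have $d+1\le v_1$ and at least $(d+1)v_2\cdots v_{t+1}$ rows.

**Sufficiency.** Let $d<v_1$, and take as rows the points of
$$S=\bigl\{x\in B:\ x_1+\dots+x_{t+1}\equiv 0,1,\dots,\text{or } d \pmod{v_1}\bigr\}.$$
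Along a line in direction $i$, the coordinate sum runs through $v_i\ge v_1$ consecutive integers. It therefore takes each residue modulo $v_1$ at least once, and exactly once if $i=1$. So every line contains at least $d+1$ points of $S$, and every line in direction 1 contains exactly $d+1$. Hence $S$ is $(d,t)$-detecting by $(*)$, and $|S|=(d+1)v_2\cdots v_{t+1}$. ∎

**Example.** An optimum $(1,2)$-detecting array of type $(3,4,5)$ consists of the 40 triples whose sum is not congruent to 2 modulo 3.

**Remark.** The count in the necessity step concerns distinct rows, so a detecting array of the optimum size has no repeated row. By $(*)$, an array of that size is therefore detecting if and only if its rows are distinct and cover every interaction at least $d+1$ times. This is [9, Theorem 3.12], which was an input to the earlier proof.

## 3. Arbitrary separation

A $(d,t)$-detecting array has *separation* $\delta\ge1$ if the definition holds with "some row" replaced by "at least $\delta$ rows"; see [7] and [3] for this notion. Rows are counted with multiplicity.

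**Theorem 2.** *Let $0\le d<v_1$ and $\delta\ge1$. The least number of rows in a $(d,t)$-detecting array of type $(v_1,\dots,v_{t+1})$ with separation $\delta$ is*
$$\left(\delta+d\left\lceil\frac{\delta}{v_1-d}\right\rceil\right)v_2\cdots v_{t+1}.$$

*Proof.* By the observation preceding $(*)$, the requirement is that every line retains at least $\delta$ rows when all copies of any $d$ of its points are deleted. Put $q=\lceil\delta/(v_1-d)\rceil$ and $m=\delta+dq$.

For the lower bound, let $w_1\ge\dots\ge w_{v_1}$ be the multiplicities of the points on a line in direction 1. Then $w_{d+1}+\dots+w_{v_1}\ge\delta$, so $w_{d+1}\ge q$. Hence $w_1,\dots,w_d\ge q$, and the line carries at least $dq+\delta=m$ rows. Now sum over the $v_2\cdots v_{t+1}$ lines in direction 1.

For the construction, note that $\delta\le(v_1-d)q$, so $m\le v_1q$. We can therefore choose integers $c_0,\dots,c_{v_1-1}$ between $0$ and $q$ with sum $m$. Take each $x\in B$ exactly $c_r$ times, where $r$ is its coordinate sum modulo $v_1$. As in Section 2, every line carries at least $m$ rows, and every line in direction 1 carries exactly $m$. So there are $mv_2\cdots v_{t+1}$ rows in all. Deleting $d$ points of a line removes at most $dq$ rows and leaves at least $\delta$. ∎

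## 4. Any number of factors

For completeness we also prove the lower bound and the characterization for arbitrary $k>t$ [9, Theorems 3.2, 3.9 and 3.10]. Part (a) below condenses the argument of [9], and I claim no new idea for it. Part (b) includes the lemma whose proof is omitted there.

Identify a row $x$ with the set $\{(i,x_i):1\le i\le k\}$, so that "covers" means "contains". An *extension* of an interaction $T$ is a set $T\cup\{f\}$, where the pair $f$ lies in a column not used by $T$. An array is *$d$-extendible* if, for every $T$ and every family of at most $d$ extensions of $T$, some row contains $T$ and none of those extensions. Under the standing assumption $d<v_1$ of [9], every $T$ has more than $d$ extensions, so "at most $d$" and "exactly $d$" again agree.

**Theorem 3** ([9]).

(a) *An array is $(d,t)$-detecting if and only if it is $d$-extendible.*

(b) *Such an array covers every interaction at least $d+1$ times, and so has at least $(d+1)v_{k-t+1}\cdots v_k$ rows.*

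*Thus the $(d,t)$-detecting arrays of any given size are exactly the $d$-extendible mixed covering arrays of index $d+1$ and that size.*

*Proof.* (a) Suppose the array is detecting. Let $T\cup\{f_1\},\dots,T\cup\{f_s\}$ be extensions of $T$, with $s\le d$, and fix $p\in T$. The interactions $(T\setminus\{p\})\cup\{f_i\}$ differ from $T$, so some row contains $T$ and none of them. That row contains none of the extensions.

Conversely, suppose the array is $d$-extendible. Let $T_1,\dots,T_s$ be interactions other than $T$, with $s\le d$, and choose $f_i\in T_i\setminus T$. If $f_i$ lies in a column used by $T$, then no row containing $T$ contains $f_i$. The other $f_i$ define at most $d$ extensions of $T$. So some row contains $T$ and no $f_i$, and hence no $T_i$.

(b) Fix $T$ and a column $j$ not used by $T$. If the rows containing $T$ showed at most $d$ symbols in column $j$, the corresponding extensions would violate $d$-extendibility. So at least $d+1$ rows contain $T$. Finally, there are $v_{k-t+1}\cdots v_k$ interactions on the last $t$ columns, and each row contains exactly one of them. ∎
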